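\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lg}{\widehat{\mathfrak{g}}}
\newcommand{\Lb}{\widehat{\mathfrak{b}}}
\newcommand{\Ln}{\widehat{\mathfrak{n}}}
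\newcommand{\Lk}{\widehat{\mathfrak{k}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sreg}{S_{\mathrm{reg}}}

\title[Toda flows on arbitrary coadjoint orbits]{Complete integrability of Toda flows on arbitrary coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Toda flows of a split simple Lie algebra are completely integrable, by rational functions, on every coadjoint orbit of a Borel subgroup, and indeed on every irreducible Poisson subvariety of the phase space. This extends the theorems of Deift--Li--Nanda--Tomei and Gekhtman--Shapiro on generic orbits, and it establishes the Liouville integrability of all the intermediate Toda systems of Damianou, Sabourin, and Vanhaecke. The same result holds for periodic Toda flows of arbitrary bandwidth. We pull back argument shift polynomials along a moment map, as Crooks and Rayan do on $G\times\Sreg$, and then show that complete integrability passes from the cotangent bundle of a split solvable group to all of its coadjoint orbits, even when the integrals are not invariant.
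\end{abstract}

\maketitle

\section{Introduction}

The Hamiltonian systems produced by the Adler--Kostant--Symes construction \cite{Adler,KostantToda,Symes} come with commuting first integrals, namely the spectral invariants of a Lax operator. There are often too few of these for complete integrability, and the missing integrals tend to be rational rather than polynomial. We therefore use the following notion (cf. \cite{DSV,DLNT,GS}). Throughout, $\kk$ is $\mathbb{R}$ or $\mathbb{C}$, varieties are defined over $\kk$ and geometrically irreducible, and subvarieties are locally closed.

\begin{definition}\label{Def: integrable}
Let $X$ be a Poisson variety whose bracket has generic rank $2s$. A set $\cH\subseteq\kk(X)$ of rational functions is \emph{completely integrable} on $X$ if there is a field $\kk\subseteq F\subseteq\kk(X)$ such that:
\begin{itemize}
\item $\cH\subseteq F$,
\item $\{\phi,\psi\}=0$ for all $\phi,\psi\in F$, and
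\item $F$ has transcendence degree $\dim(X)-s$ over $\kk$.
\end{itemize}
\end{definition}

In this situation, any independent subset of $\cH$ extends to a list of $\dim(X)-s$ independent rational functions in involution, that is, to a Liouville integrable system.

The basic example is the Toda flow on real symmetric $n\times n$ matrices. These matrices form the dual of the Lie algebra of the triangular group, and the flow is Hamiltonian on each coadjoint orbit. The eigenvalues supply at most $n-1$ independent functions on an orbit, while orbits have dimension up to $2\lfloor n^2/4\rfloor$. There is an analogous flow for the Borel subgroup $B$ of any split simple group $G$, and it has a second version, the Kostant--Toda flow.

Complete integrability is well understood at the two extremes. The spectral invariants suffice on the tridiagonal orbits \cite{KostantToda} and on certain other small orbits \cite{FG,GW,Symes}. For generic orbits, the missing integrals were found by Deift, Li, Nanda, and Tomei \cite{DLNT}. Their result was carried over to the Kostant--Toda flow in \cite{EFS}, and to all simple Lie algebras by Gekhtman and Shapiro \cite{GS}. Much less is known in between, where the generic integrals become undefined or dependent and no general classification of the orbits is available. Damianou, Sabourin, and Vanhaecke \cite{DSV} attached an \emph{intermediate Toda system} to each ideal $I$ of the Borel subalgebra $\fb$ contained in the nilradical $\fn$. They treated mainly the case $I=[[\fn,\fn],\fn]$, and suggested that all of their systems should be Liouville integrable. The periodic flows, for which $\fb$ is replaced by a Borel subalgebra of the loop algebra, have likewise been studied on particular families of orbits \cite{AvM,BenAbdeljelil,vMM,RSTS}. To the best of our knowledge, integrability on an arbitrary orbit has remained open in both settings, as has integrability for an arbitrary ideal $I$.

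Our purpose is to settle these problems. The starting point is an idea of Crooks and Rayan \cite{CR}, who consider the symplectic variety $G\times\Sreg$ determined by a regular Slodowy slice. Its moment map is a Poisson submersion, and the argument shift polynomials of Mishchenko and Fomenko pull back along it to a completely integrable system. Now $T^*B$ is an open subset of $G\times\Sreg$, and the full Kostant--Toda lattice is its quotient by $B$. One would like to push the Crooks--Rayan system down to the quotient, and from there to each orbit. The difficulty is that its functions are not $B$-invariant. We show that for solvable groups this does not matter.

\subsection{Structure and statement of results}
Section \ref{Sec: background} fixes notation and defines the Toda systems. For each $m\geq 0$ there is a solvable group $B_{[m]}\subseteq G(\kk[t]/t^{m+1})$, and the dual $\cP_m$ of its Lie algebra carries a set of Toda Hamiltonians, in either Kostant or symmetric form. The non-periodic flows occur for $m=0$, where $B_{[0]}=B$, and the periodic flows of all bandwidths occur as $m$ grows.

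In Section \ref{Sec: cotangent} we extend the Crooks--Rayan construction to this setting. The outcome is Theorem \ref{Thm: upstairs}, according to which the Toda Hamiltonians are completely integrable on $T^*B_{[m]}$.

Section \ref{Sec: reduction} concerns an arbitrary split solvable group $Q$ with Lie algebra $\fq$. Theorem \ref{Thm: reduction} states that if a set of polynomials on $\fq^*$ is completely integrable on $T^*Q$, then it is completely integrable on every $Q$-stable subvariety of $\fq^*$.

Section \ref{Sec: Toda} combines the two and gives our main result, Theorem \ref{Thm: main}: \emph{the Toda Hamiltonians are completely integrable on every $B_{[m]}$-stable subvariety of $\cP_m$}. Coadjoint orbits and intermediate Toda systems are the subjects of Corollaries \ref{Cor: orbits} and \ref{Cor: intermediate}. Theorem \ref{Thm: Iwasawa} extends the non-periodic symmetric case to all real semisimple Lie algebras.

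We add some remarks on sources and scope. That Toda systems are reductions of simpler systems is classical \cite{OP,RSTS}, and Abe and Crooks \cite{AbeCrooks} have related the tridiagonal Toda lattice to the argument shift systems on $G\times\Sreg$. Zung \cite{Zung} and Jovanovi\'c \cite{Jovanovic} show that integrability in a smooth, noncommutative sense descends to quotients under suitable hypotheses. Theorem \ref{Thm: reduction} instead produces commuting rational integrals, and does so on singular orbits. Its proof takes leading terms in the manner of Ziglin's lemma \cite{Ziglin} and of Vinberg's limits of commutative subalgebras \cite{Vinberg}. It gives no closed formulas for the new integrals, and we do not claim that they can be chosen without poles on the orbit. Twisted loop algebras are not considered.

\section{Background}\label{Sec: background}

\subsection{Lie-theoretic preliminaries}
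Let $G$ be a split, simply-connected, simple algebraic group over $\kk$ with Lie algebra $\fg=\fn_-\oplus\fh\oplus\fn$. Put $\fb=\fh\oplus\fn$ and $\fb_-=\fh\oplus\fn_-$, let $B\subseteq G$ be the Borel subgroup with Lie algebra $\fb$, and set
$$r:=\dim(\fh),\qquad\beta:=\dim(\fb),\qquad\text{so that}\quad\dim(\fg)=2\beta-r.$$
The Killing form $\langle\cdot,\cdot\rangle$ identifies $\fg$ with $\fg^*$, and $\nabla\phi:\fg\to\fg$ denotes the gradient of $\phi\in\kk[\fg]$. Fix Chevalley generators, with $e_1,\ldots,e_r$ the positive ones. Let $x\mapsto x^T$ be the anti-automorphism of $\fg$ that fixes $\fh$ pointwise and exchanges each positive generator with the corresponding negative one. It preserves the Killing form.

Let $e:=e_1+\cdots+e_r$, and let $h\in\fh$ be the element on which all simple roots take the value $2$. These belong to a regular $\mathfrak{sl}_2$-triple $(e,h,e_-)$. Every nonzero complex linear combination of $e$ and $h$ is therefore regular, and
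\begin{equation}\label{Eq: sl2}
[\fb,e]=\fn=[\fb,h].
\end{equation}
Choose free homogeneous generators $f_1,\ldots,f_r$ of $\kk[\fg]^G$. Their degrees satisfy $d_1+\cdots+d_r=\beta$, and $[x,\nabla f(x)]=0$ for all $f\in\kk[\fg]^G$. We will use the following results from \cite[Thm. 9]{KostantLie} and \cite{MF}.

\begin{theorem}[Kostant]\label{Thm: Kostant}
If $\kk=\mathbb{C}$ and $x\in\fg$ is regular, then the differentials of $f_1,\ldots,f_r$ at $x$ are linearly independent, and their common kernel is $[\fg,x]$.
\end{theorem}

\begin{theorem}[Mishchenko--Fomenko]\label{Thm: MF}
The $\beta$ directional derivatives $(\partial_h)^jf_i$, where $1\leq i\leq r$ and $0\leq j<d_i$, are algebraically independent and Poisson-commute.
\end{theorem}

\subsection{Poisson fields and solvable groups}\label{Subsec: fields}
By a \emph{Poisson field} we mean a finitely generated field extension $K$ of $\kk$ with a $\kk$-bilinear Poisson bracket. Subfields contain $\kk$, and transcendence degrees are over $\kk$ unless indicated otherwise. The bracket defines a skew form on the $K$-vector space of differentials $\Omega_{K/\kk}$. Write $\rk(K)$ for its rank, and set
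$$\ell(K):=\trdeg(K)-\tfrac12\rk(K).$$
A subfield $F$ is \emph{involutive} if $\{F,F\}=0$. Its differentials then span an isotropic subspace, so that $\trdeg(F)\leq\ell(K)$. We call $F$ \emph{complete} if it is involutive and equality holds. Pairwise commuting elements generate an involutive subfield. Since a derivation that vanishes on a subfield vanishes on all elements algebraic over it, the algebraic closure in $K$ of an involutive subfield is involutive.

On a cotangent bundle $T^*Y$, let $p_\zeta$ be the fibrewise linear function defined by a vector field $\zeta$. Our sign convention is that $\{p_\zeta,p_{\zeta'}\}=p_{[\zeta,\zeta']}$ and $\{p_\zeta,\phi\}=\zeta(\phi)$ for functions $\phi$ on $Y$. If $Q$ is a connected linear algebraic group with Lie algebra $\fq$, we identify $T^*Q$ with $Q\times\fq^*$ by left translation. The bracket at a point $(b,x)$ is then
\begin{equation}\label{Eq: bracket}
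\{\phi,\psi\}=x([d_x\phi,d_x\psi])+D_{d_x\phi}\psi-D_{d_x\psi}\phi.
\end{equation}
Here $d_x\phi\in\fq$ is the differential in the second variable, and $D_w$ is the derivative in the first variable along the left-invariant vector field defined by $w\in\fq$. We regard functions on $\fq^*$ as functions on $T^*Q$ that do not depend on $b$, and on these \eqref{Eq: bracket} is the Lie--Poisson bracket. Every subvariety of $\fq^*$ stable under the coadjoint action inherits this bracket.

Call $Q$ \emph{split solvable} if $Q=T\ltimes U$ with $T$ a split torus and $U$ unipotent. If such a group is nontrivial, then it has a normal subgroup $A$ with the following properties:
\begin{itemize}
\item $A$ is isomorphic to $\mathbb{G}_{\mathrm{a}}$ or $\mathbb{G}_{\mathrm{m}}$,
\item $Q/A$ is split solvable, and
\item the morphism of varieties $Q\to Q/A$ has a section.
\end{itemize}
Indeed, if $U$ is trivial, take a direct factor of $T$. Otherwise, exponentiate a $T$-stable line in the centre of the Lie algebra of $U$, and use the triviality of $\mathbb{G}_{\mathrm{a}}$-torsors over affine varieties. By iteration, $Q$ has connected normal subgroups
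\begin{equation}\label{Eq: chain}
1=Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_n=Q,\qquad\dim(Q_i)=i.
\end{equation}

\subsection{The Toda systems of interest}\label{Subsec: Toda}
Consider the loop algebra $\Lg:=\fg[t,t^{-1}]$, and let $(x,y)$ be the constant term of $\langle x(t),y(t)\rangle$. This form is invariant, and it is preserved by the anti-automorphism $x^\dagger(t):=x(t^{-1})^T$. Set
$$\Ln:=\fn\oplus t\fg[t],\qquad\Lb:=\fh\oplus\Ln,\qquad\Ln_-:=\Ln^\dagger.$$

Fix an integer $m\geq0$. The algebraic group $G_{[m]}:=G(\kk[t]/t^{m+1})$ has Lie algebra $\fg_{[m]}=\fg[t]/t^{m+1}\fg[t]$. The preimage $B_{[m]}$ of $B$ under $G_{[m]}\to G$ is split solvable, with Lie algebra $\fb_{[m]}=\Lb/t^{m+1}\fg[t]$. Our form gives identifications
$$\fg_{[m]}^*=\{x_0+x_1t^{-1}+\cdots+x_mt^{-m}:x_j\in\fg\},\qquad\fb_{[m]}^*=\cP_m:=\{x\in\fg_{[m]}^*:x_0\in\fb_-\}.$$
For $x\in\cP_m\subseteq\fh\oplus\Ln_-$, let $x_-$ be its component in $\Ln_-$. Let $e_{-\theta}\in\fg$ be a lowest root vector, and fix $c\in\kk$.

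\begin{definition}\label{Def: Toda}
The \emph{Lax operator} of $x\in\cP_m$ is given by one of the following formulas:
\begin{itemize}
\item $L(x):=x+e+c\,t\,e_{-\theta}$ \quad(the \emph{Kostant form}),
\item $L(x):=x+x_-^\dagger$ \quad(the \emph{symmetric form}).
\end{itemize}
In either case, the set $\cH_m\subseteq\kk[\cP_m]$ of \emph{Toda Hamiltonians} consists of the coefficients of the Laurent polynomials $f(L(x))\in\kk[t,t^{-1}]$, for all $f\in\kk[\fg]^G$.
\end{definition}

For $m=0$ and $c=0$, these are the full Kostant--Toda and full symmetric Toda lattices. For $\fg=\mathfrak{sl}_n$ and general $m$, the operator $L(x)$ is the symbol of an $n$-periodic banded matrix.

We treat the two forms together by setting
\begin{align*}
\Lk&:=\Ln_-,&\varepsilon&:=e+c\,t\,e_{-\theta},&v_0&:=e&&\text{(Kostant form)},\\
\Lk&:=\{y\in\Lg:y^\dagger=-y\},&\varepsilon&:=0,&v_0&:=h&&\text{(symmetric form)}.
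\end{align*}
Then $\Lk$ is a subalgebra and $\Lg=\Lb\oplus\Lk$. Write $y_+\in\Lb$ for the first component of $y\in\Lg$. We have $L(x)-x\in\Ln=\Lb^\perp$, $\varepsilon\in\Ln$, and $L(x)-\varepsilon\in\Lk^\perp$. Moreover, $\varepsilon$ is orthogonal to $[\Lk,\Lk]$: in the Kostant form, $\varepsilon$ has degree $1$ for the principal grading of $\Lg$, while $[\Lk,\Lk]$ lies in degrees at most $-2$. It follows that
\begin{equation}\label{Eq: AKS}
(L(x),y)=(x,y_+)+(\varepsilon,y-y_+)\quad\text{for all }y\in\Lg,\qquad\text{and}\qquad(L(x),[\Lk,\Lk])=0.
\end{equation}

Finally, let $L(x)_{\leq0}\in\fg_{[m]}^*$ be the result of deleting the positive powers of $t$ from $L(x)$. Let $V$ be $\fb_-$ in the Kostant form and $\{y\in\fg:y^T=y\}$ in the symmetric form. The map $x\mapsto L(x)_{\leq0}$ is an affine isomorphism
\begin{equation}\label{Eq: affine}
\cP_m\xrightarrow{\ \cong\ }v_0+V_m,\qquad V_m:=V\oplus\fg t^{-1}\oplus\cdots\oplus\fg t^{-m}.
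\end{equation}
Since $\fg=\fn\oplus V$, equation \eqref{Eq: sl2} gives the transversality relation
\begin{equation}\label{Eq: transverse}
\fg=[\fb,v_0]\oplus V.
\end{equation}

\section{A completely integrable system on the cotangent bundle}\label{Sec: cotangent}

\subsection{The moment map and its properties}
Using the coadjoint action of the larger group $G_{[m]}$, define
\begin{align*}
\Phi\;:\;T^*B_{[m]}=B_{[m]}\times\cP_m&\longrightarrow\fg_{[m]}^*\\
(b,x)&\longmapsto\Ad_b^*\big(L(x)_{\leq0}\big).
\end{align*}

\begin{remark}
Take $m=0$ and the Kostant form, and let $\Sreg=e+\ker(\ad_{e_-})$. By \cite{KostantWhittaker}, each element of $e+\fb_-$ is uniquely of the form $\Ad_n(s)$ with $n\in\exp(\fn_-)$ and $s\in\Sreg$. Hence $(b,\Ad_n(s))\mapsto((bn)^{-1},s)$ is an open embedding of $T^*B\cong B\times(e+\fb_-)$ into $G\times\Sreg$. The map $(g,s)\mapsto-\Ad_{g^{-1}}(s)$ of \cite{CR} restricts to $-\Phi$, and in this case the results of the present section are those of Crooks and Rayan.
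\end{remark}

The next proposition is a form of the Adler--Kostant--Symes computation (cf. \cite{RSTS}). For $a\in\fg_{[m]}$, let $\Phi_a$ denote the pairing of $\Phi$ with $a$.

\begin{proposition}\label{Prop: Poisson}
For all $a,a'\in\fg_{[m]}$ and $H,H'\in\cH_m$, we have
$$\{\Phi_a,\Phi_{a'}\}=-\Phi_{[a,a']},\qquad\{\Phi_a,H\}=0,\qquad\{H,H'\}=0.$$
\end{proposition}

\begin{proof}
Fix a point $(b,x)$ and write $L=L(x)$. Say that $y\in\Lg$ \emph{represents} a function $\phi$ if, at this point, $d_x\phi$ is the image of $y_+$ in $\fb_{[m]}$ and $D_w\phi=-(L,[w,y])$ for all $w\in\Lb$. If $y$ and $y'$ represent $\phi$ and $\psi$, then \eqref{Eq: bracket} and \eqref{Eq: AKS} give
\begin{equation}\label{Eq: represent}
\begin{split}
\{\phi,\psi\}&=\big(L,\;[y_+,y'_+]-[y_+,y']-[y,y'_+]\big)\\
&=\big(L,\;[y-y_+,y'-y'_+]-[y,y']\big)=-(L,[y,y']).
\end{split}
\end{equation}

Let $y\in\fg[t]$ be any lift of $\Ad_{b^{-1}}(a)$. As $L$ is orthogonal to $t^{m+1}\fg[t]$ and $L-L_{\leq0}$ is orthogonal to $\fg[t]$, we have $\Phi_a(b,x)=(L,y)$. Differentiating this in $b$, and in $x$ by means of \eqref{Eq: AKS}, shows that $y$ represents $\Phi_a$. The first identity now follows from \eqref{Eq: represent}.

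Next let $H$ be the constant term of $t^jf(L(x))$, where $j\in\mathbb{Z}$ and $f\in\kk[\fg]^G$, and put $y=t^j\nabla f(L)$. By the chain rule and \eqref{Eq: AKS}, $d_xH$ is the image of $y_+$. Since $[L,y]=0$, we have $(L,[w,y])=0$ for every $w\in\Lg$. Thus $y$ represents $H$, and \eqref{Eq: represent} yields the other two identities.
\end{proof}

\begin{proposition}\label{Prop: dominant}
The map $\Phi$ is a submersion on a nonempty open set. In particular, it is dominant.
\end{proposition}

\begin{proof}
By \eqref{Eq: affine}, there is an $x\in\cP_m$ with $L(x)_{\leq0}=v_0$. The image of the differential of $\Phi$ at $(1,x)$ contains $[\fb,v_0]+V_m$, which is all of $\fg_{[m]}^*$ by \eqref{Eq: transverse}.
\end{proof}

\subsection{Two families of independent functions}
When $m>0$, the pullbacks along $\Phi$ have to be combined with the Toda Hamiltonians. We count the members of each family.

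\begin{proposition}\label{Prop: count}
The set $\cH_m$ contains $m\beta+r$ algebraically independent polynomials.
\end{proposition}

\begin{proof}
We may assume that $\kk=\mathbb{C}$. For $1\leq i\leq r$ and $0\leq k\leq md_i$, let $H_{ik}$ and $H_{ik}^0$ be the coefficients of $t^{-k}$ in $f_i(L(x))$ and $f_i(L(x)_{\leq0})$, respectively. The number of such pairs $(i,k)$ is $m\beta+r$.

We begin with the $H_{ik}^0$. Using $t^{-1}$ as a coordinate on $\mathbb{P}^1$, identify $\fg_{[m]}^*$ with $H^0(\mathbb{P}^1,\fg\otimes\cO(m))$. The invariants define a map
$$\chi:\fg_{[m]}^*\longrightarrow\bigoplus_{i=1}^rH^0(\mathbb{P}^1,\cO(md_i)).$$
Put $v=v_0$ if $m=0$. If $m>0$, put $v=v_0+v_1t^{-m}$, where $\{v_0,v_1\}=\{e,h\}$. The section $v$ takes a regular value at every point of $\mathbb{P}^1$, so that by Theorem \ref{Thm: Kostant} the sequence of vector bundles
$$\fg\otimes\cO\xrightarrow{\ \ad_v\ }\fg\otimes\cO(m)\xrightarrow{\ (d_vf_i)\ }\bigoplus_{i=1}^r\cO(md_i)\longrightarrow0$$
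is exact. The kernel of the second map is a quotient of a trivial bundle on $\mathbb{P}^1$, and hence has vanishing $H^1$. It follows that $d_v\chi$ is surjective. Its kernel contains $[\fb,v]$, and \eqref{Eq: transverse} shows that $[\fb,v]+V_m=\fg_{[m]}^*$. The restriction of $d_v\chi$ to $V_m$ is therefore surjective. Since $v\in v_0+V_m$, the isomorphism \eqref{Eq: affine} shows the $H_{ik}^0$ to be algebraically independent.

Now grade $\mathbb{C}[\cP_m]$ by giving degree $j$ to the linear functions of $x_j$. For $j\geq0$, the coefficient of $t^{-j}$ in $L(x)$ is homogeneous of degree $j$. For $j<0$, it is homogeneous of some non-negative degree, which exceeds $j$. Thus $H_{ik}^0$ is homogeneous of degree $k$, and $H_{ik}-H_{ik}^0$ has only terms of degree greater than $k$. The lowest weighted-homogeneous part of a nontrivial relation among the $H_{ik}$ would be a nontrivial relation among the $H_{ik}^0$. No such relation exists, and the proof is complete.
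\end{proof}

The second family consists of the jets of the polynomials in Theorem \ref{Thm: MF}, formed as in \cite{RaisTauvel}.

\begin{proposition}\label{Prop: jets}
There are $(m+1)\beta$ algebraically independent, Poisson-commuting polynomials on $\fg_{[m]}^*$. The Lie--Poisson structure on $\fg_{[m]}^*$ has corank at most $(m+1)r$ at a general point.
\end{proposition}

\begin{proof}
Let $\phi_1,\ldots,\phi_\beta$ be the polynomials in Theorem \ref{Thm: MF}. For $x\in\fg_{[m]}^*$ and $0\leq j\leq m$, put $\tilde{x}=t^mx\in\fg[t]$ and let $\phi_{ij}(x)$ be the coefficient of $t^j$ in $\phi_i(\tilde{x})$. The differential of $\phi_{ij}$ at $x$ is the class of $t^{m-j}\nabla\phi_i(\tilde{x})$ in $\fg_{[m]}$. Hence $\{\phi_{ij},\phi_{i'j'}\}(x)$ is the constant term of
$$t^{m-j-j'}\big\langle\tilde{x},[\nabla\phi_i(\tilde{x}),\nabla\phi_{i'}(\tilde{x})]\big\rangle=t^{m-j-j'}\{\phi_i,\phi_{i'}\}(\tilde{x})=0.$$
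Choose a regular $y\in\fg$ at which the $\nabla\phi_i$ are linearly independent, and take $x=yt^{-m}$. The classes of the $t^{m-j}\nabla\phi_i(y)$ are then linearly independent. The stabilizer of $x$ in $\fg_{[m]}$ is $\ker(\ad_y)\otimes\kk[t]/t^{m+1}$, which has dimension $(m+1)r$.
\end{proof}

\subsection{The completely integrable system}

\begin{theorem}\label{Thm: upstairs}
The set $\cH_m$ is completely integrable on $T^*B_{[m]}$.
\end{theorem}

\begin{proof}
Let $F$ be the field generated by $\cH_m$ and the functions $\phi_{ij}\circ\Phi$. It is involutive by Propositions \ref{Prop: Poisson} and \ref{Prop: jets}, so we need only show that $\trdeg(F)\geq\dim(B_{[m]})$.

Consider the cotangent space to $T^*B_{[m]}$ at a general complex point. Let $W_1$, $W_2$, and $W$ be the subspaces spanned by the differentials of the elements of $\cH_m$, the $\phi_{ij}\circ\Phi$, and the $\Phi_a$, respectively. Propositions \ref{Prop: dominant}, \ref{Prop: count}, and \ref{Prop: jets} give
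$$\dim(W_1)\geq m\beta+r,\qquad\dim(W_2)=(m+1)\beta,\qquad W_2\subseteq W\cong\fg_{[m]}\otimes_\kk\mathbb{C}.$$
By Proposition \ref{Prop: Poisson}, the Poisson form restricts on $W$ to minus the Lie--Poisson form at a general point of $\fg_{[m]}^*$, and $W_1$ is orthogonal to $W$. Thus $W_1\cap W_2$ lies in the radical of the form on $W$, whose dimension is at most $(m+1)r$. We conclude that
$$\trdeg(F)=\dim(W_1+W_2)\geq m\beta+r+(m+1)(\beta-r)=\beta+m\dim(\fg)=\dim(B_{[m]}),$$
as required.
\end{proof}

\section{Reduction by a solvable group}\label{Sec: reduction}

\subsection{Removing one degree of freedom}
Let $K$ be a finitely generated field over $\kk$, and let $u$ be a variable. The local ring $K[u]_{(u)}$ consists of the elements of $K(u)$ with no pole at $u=0$. For a subfield $F\subseteq K(u)$, let
$$F\vert_{u=0}\subseteq K$$
be the image of $F\cap K[u]_{(u)}$ under evaluation at $u=0$. This is a subfield of $K$. The following standard fact about valuations underlies Ziglin's lemma \cite{Ziglin}.

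\begin{proposition}\label{Prop: valuation}
We have $\trdeg(F\vert_{u=0})\geq\trdeg(F)-1$.
\end{proposition}

\begin{proof}
Suppose that $a_1,\ldots,a_k\in K$ satisfy a nontrivial polynomial relation with coefficients in $F$. Dividing by a coefficient of least order at $u=0$ and evaluating, we obtain a nontrivial relation with coefficients in $F\vert_{u=0}$. The transcendence degree of $K$ over $F\vert_{u=0}$ is therefore at most that of $K(u)$ over $F$. Since $\trdeg(K(u))=\trdeg(K)+1$, the result follows.
\end{proof}

Now let $K$ be a Poisson field. Extend its bracket to the rational function field $K(u,P)$ by declaring that
\begin{equation}\label{Eq: log}
\{P,u\}=u,\qquad\{u,K\}=\{P,K\}=0.
\end{equation}
Note that $\ell(K(u,P))=\ell(K)+1$. Setting both variables equal to zero might cost a subfield two units of transcendence degree, whereas we can afford to lose only one. The next proposition shows that the other can always be recovered.

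\begin{proposition}\label{Prop: one step}
If $F\subseteq K(u,P)$ is a complete subfield, then there is a complete subfield $F'\subseteq K$ that contains $H(0,0)$ for every $H\in F\cap K[u,P]$.
\end{proposition}

\begin{proof}
The element $P$ is central in the Poisson subfield $K_1:=K(P)$. The ring $R:=K_1[u]_{(u)}$ is a Poisson subalgebra of $K(u,P)$ stable under $\partial_P$, and $\{\phi,u\}=u\,\partial_P\phi$ for all $\phi$. Evaluation at $u=0$ is thus a Poisson homomorphism $R\to K_1$ commuting with $\partial_P$, which we denote by $\phi\mapsto\bar{\phi}$. It follows that $E:=F\vert_{u=0}$ is an involutive subfield of $K_1$, and hence so is $E(P)$. We claim that
\begin{equation}\label{Eq: claim}
\trdeg(E(P))\geq\ell(K)+1.
\end{equation}

If every nonzero element of $F$ has order zero at $u=0$, then $E\cong F$ and the claim holds. Otherwise, $F$ contains an element $u^j\psi$ with $j\neq0$ and $\psi$ a unit in $R$. For each $\phi\in F\cap R$, we have
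$$0=\{\phi,u^j\psi\}=u^j\big(\{\phi,\psi\}+j\psi\,\partial_P\phi\big).$$
Cancelling $u^j$ and evaluating at $u=0$, we find that the derivation
$$\delta:=\{\,\cdot\,,\bar{\psi}\}+j\bar{\psi}\,\partial_P$$
of $K_1$ vanishes on $E$. On the other hand, $\delta(P)=j\bar{\psi}\neq0$. Hence $P$ is transcendental over $E$. As $\trdeg(E)\geq\ell(K)$ by Proposition \ref{Prop: valuation}, this proves \eqref{Eq: claim}.

Now define $F':=E(P)\vert_{P=0}\subseteq K$. Since $P$ is central in $K_1$, evaluation $K[P]_{(P)}\to K$ is a Poisson homomorphism, and $F'$ is involutive. Proposition \ref{Prop: valuation} and \eqref{Eq: claim} give $\trdeg(F')\geq\ell(K)$, so that $F'$ is complete. If $H\in F\cap K[u,P]$, then $H(0,P)\in E\cap K[P]$ and hence $H(0,0)\in F'$.
\end{proof}

\subsection{Removing a cotangent bundle}
Let $Q$ be a split solvable group. Given a Poisson field $K$, write $K(T^*Q)$ for the fraction field of the Poisson algebra $K\otimes_\kk\kk[T^*Q]$. It contains the ring $K[\fq^*]:=K\otimes_\kk\kk[\fq^*]$, whose elements can be evaluated at $0\in\fq^*$.

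\begin{proposition}\label{Prop: many steps}
If $F\subseteq K(T^*Q)$ is a complete subfield, then there is a complete subfield $F'\subseteq K$ that contains $H(0)$ for every $H\in F\cap K[\fq^*]$.
\end{proposition}

\begin{proof}
We use induction on $\dim(Q)$, the case of the trivial group being clear. Choose $A\subseteq Q$ as in Section \ref{Subsec: fields}, put $Q'=Q/A$, and let $\sigma:Q'\to Q$ be a section. The map $(a,b')\mapsto a\sigma(b')$ is an isomorphism of varieties $A\times Q'\to Q$. It identifies $K(T^*Q)$ with $K'(T^*A)$, where $K':=K(T^*Q')$.

If $A=\mathbb{G}_{\mathrm{m}}$, let $u$ be its standard coordinate. If $A=\mathbb{G}_{\mathrm{a}}$, let $u$ be the \emph{reciprocal} of its standard coordinate. In both cases put $P=p_{u\partial_u}$, so that $K'(T^*A)=K'(u,P)$ with the bracket \eqref{Eq: log}. The invariant vector fields on $A$ are spanned by $\zeta=u\partial_u$ in the first case and by $\zeta=u^2\partial_u$ in the second. Accordingly, $p_\zeta$ is $P$ or $uP$. Either way, it is a polynomial in $u$ and $P$ that vanishes at $(0,0)$.

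Let $w\in\fq$, and let $w'$ be its image in the Lie algebra $\fq'$ of $Q'$. The left-invariant vector field of $w$ projects to that of $w'$, and it is invariant under translations in the first factor of $A\times Q'$. As functions on $T^*Q=T^*A\times T^*Q'$, we therefore have
$$w=w'+c_w\,p_\zeta\qquad\text{for some }c_w\in\kk[Q'].$$
It follows that each $H\in K[\fq^*]$ lies in $K'[u,P]$, and that its value at $u=P=0$ is the restriction $H'\in K[(\fq')^*]$ of $H$ to $(\fq')^*\subseteq\fq^*$. By Proposition \ref{Prop: one step}, some complete subfield of $K'$ contains $H'$ for all $H\in F\cap K[\fq^*]$. Since $H'(0)=H(0)$, the induction hypothesis for $Q'$ finishes the proof.
\end{proof}

\subsection{The reduction theorem}
Let $Z\subseteq\fq^*$ be a $Q$-stable subvariety. We first need some complete subfield of $\kk(Z)$, with no Hamiltonians prescribed. This is known for much more general groups \cite{VY}. In our case it follows quickly from Vergne's construction of polarizations \cite{Vergne}.

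\begin{proposition}\label{Prop: Vergne}
The Poisson field $\kk(Z)$ has a complete subfield.
\end{proposition}

\begin{proof}
Let $\fq_i$ be the Lie algebra of the group $Q_i$ in \eqref{Eq: chain}, and let $K_i\subseteq\kk(Z)$ be the subfield generated by $\fq_i$. This is the function field of the closure $Z_i$ of the image of $Z$ in $\fq_i^*$, and $\rk(K_i)$ is the dimension of a general $Q_i$-orbit in $Z_i$. The invariant field $C_i:=K_i^{Q_i}$ commutes with $K_i$. By Rosenlicht's theorem \cite{Rosenlicht}, its transcendence degree is the codimension of a general orbit, so that
\begin{equation}\label{Eq: Rosenlicht}
\trdeg(C_i)=\trdeg(K_i)-\rk(K_i).
\end{equation}
The field $F_i$ generated by $C_0,\ldots,C_i$ is involutive. We show by induction that $\trdeg(F_i)\geq\ell(K_i)$, which for $i=n$ is the proposition.

There is nothing to prove if $i=0$ or $\ell(K_i)\leq\ell(K_{i-1})$. In passing from $K_{i-1}$ to $K_i$, the transcendence degree grows by at most one, and the rank is even and does not decrease. In the remaining case, then, the rank is unchanged while the transcendence degree and $\ell$ each grow by one. Suppose that $C_i$ were algebraic over $K_{i-1}$. Its differentials would lie in the radical of the Poisson form on $K_i\otimes_{K_{i-1}}\Omega_{K_{i-1}/\kk}$, and so $\trdeg(C_i)\leq\trdeg(K_{i-1})-\rk(K_{i-1})$. This contradicts \eqref{Eq: Rosenlicht}. Hence $C_i$ is not algebraic over $F_{i-1}\subseteq K_{i-1}$, and $\trdeg(F_i)\geq\trdeg(F_{i-1})+1$.
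\end{proof}

\begin{theorem}\label{Thm: reduction}
Let $Q$ be a split solvable group, and suppose that $\cH\subseteq\kk[\fq^*]$ is completely integrable on $T^*Q$. Then $\cH\vert_Z$ is completely integrable on $Z$ for every $Q$-stable subvariety $Z\subseteq\fq^*$.
\end{theorem}

\begin{proof}
We may replace $Z$ with its closure. Let $F_1\subseteq\kk(T^*Q)$ be a complete subfield containing $\cH$, and let $F_2\subseteq\kk(Z)$ be a complete subfield, as provided by Proposition \ref{Prop: Vergne}. Since $\ell$ is additive for products, $F_1$ and $F_2$ generate a complete subfield $F$ of $\kk(T^*Q\times Z)$. Consider the automorphism of varieties
\begin{align*}
\tau\;:\;Q\times\fq^*\times Z&\longrightarrow Q\times\fq^*\times Z\\
(b,x,z)&\longmapsto(b,\;x+z,\;\Ad_b^*(z)).
\end{align*}
We check on generators that $\tau$ is Poisson. Pullback by $\tau$ fixes each $\phi\in\kk[Q]$, and for $w\in\fq$ it sends the functions $x(w)$ and $z(w)$ to
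$$\xi_w:=x(w)+z(w)\qquad\text{and}\qquad\eta_w:=z(\Ad_{b^{-1}}w).$$
Directly from \eqref{Eq: bracket} and the Lie--Poisson bracket on $Z$, we have
$$\{\xi_w,\xi_{w'}\}=\xi_{[w,w']},\qquad\{\xi_w,\phi\}=D_w\phi,\qquad\{\eta_w,\eta_{w'}\}=\eta_{[w,w']},\qquad\{\eta_w,\phi\}=0.$$
Since $D_w(\Ad_{b^{-1}}w')=-[w,\Ad_{b^{-1}}w']$, we also have
$$\{\xi_w,\eta_{w'}\}=D_w\eta_{w'}+z([w,\Ad_{b^{-1}}w'])=0.$$
These are the required relations.

Consequently, $\tau^*F$ is a complete subfield of $\kk(T^*Q\times Z)=K(T^*Q)$, where $K=\kk(Z)$. For each $H\in\cH$ it contains the function $H(x+z)$. This function lies in $K[\fq^*]$, and its value at $x=0$ is $H\vert_Z$. Proposition \ref{Prop: many steps} now gives a complete subfield of $\kk(Z)$ containing $\cH\vert_Z$.
\end{proof}

\section{Some integrable Toda systems}\label{Sec: Toda}

\subsection{Coadjoint orbits and intermediate Toda systems}
We return to the notation of Section \ref{Subsec: Toda}.

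\begin{theorem}\label{Thm: main}
Let $\fg$ be a split simple Lie algebra over $\mathbb{R}$ or $\mathbb{C}$, and let $m\geq0$. In both the Kostant and the symmetric form, the Toda Hamiltonians are completely integrable on every $B_{[m]}$-stable subvariety of $\cP_m$.
\end{theorem}

\begin{proof}
The group $B_{[m]}$ is split solvable, and $\cH_m$ is completely integrable on $T^*B_{[m]}$ by Theorem \ref{Thm: upstairs}. Theorem \ref{Thm: reduction} therefore applies.
\end{proof}

We record the two cases discussed in the introduction.

\begin{corollary}\label{Cor: orbits}
Let $Z$ be the coadjoint orbit of any point of $\cP_m$, and let $2s$ be its dimension. There are $s$ independent rational functions on $Z$, defined over $\kk$, that commute with each other and with all Toda Hamiltonians. They may be chosen to include any given set of Toda Hamiltonians that are independent on $Z$.
\end{corollary}

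\begin{proof}
The bracket on $Z$ has rank $2s$. Extend the given set to a transcendence basis of the field supplied by Theorem \ref{Thm: main}.
\end{proof}

For $\fg=\mathfrak{sl}_n(\mathbb{R})$ and $m=0$, this removes the genericity hypothesis from the integrability theorem of \cite{DLNT}. There is no loss in passing from $\mathfrak{gl}_n$ to $\mathfrak{sl}_n$, as the trace is constant on orbits.

\begin{corollary}\label{Cor: intermediate}
For every simple complex Lie algebra and every ideal $I\subseteq\fn$ of $\fb$, the intermediate Toda system associated with $I$ is Liouville integrable by rational functions.
\end{corollary}

\begin{proof}
This system is the restriction of the Kostant form, with $m=0$ and $c=0$, to the annihilator $(\fb/I)^*\subseteq\fb^*$ of $I$. The annihilator is a $B$-stable linear subspace, so Theorem \ref{Thm: main} applies.
\end{proof}

Taking ideals of $\fb_{[m]}$ instead, one obtains the periodic counterpart of Corollary \ref{Cor: intermediate}.

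\subsection{Real semisimple Lie algebras}
In this final part, $\fg$ is any real semisimple Lie algebra, with Cartan decomposition $\fg=\fk\oplus\fp$ and Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$. The subalgebra $\fq=\fa\oplus\fn$ is the Lie algebra of a split solvable subgroup $Q$ of the adjoint group, and the Killing form identifies $\fq^*$ with $\fp=\fk^\perp$. The Toda Hamiltonians are now the $\fk$-invariant polynomials on $\fp$ (cf. \cite{GW}). This setting includes the Toda flows on complex and quaternionic Hermitian matrices.

The role of Theorem \ref{Thm: upstairs} is played by the known integrability of geodesic flows on symmetric spaces \cite{Mishchenko}. We recall how it follows from two facts about the shifts $(\partial_a)^jf$, $j\geq0$, of the invariants $f$ of a complex semisimple Lie algebra. First, these shifts commute for each fixed $a$ \cite{MF}. Second, given a semisimple element $x$, there is an $a$ for which their differentials at $x$, restricted to the tangent space of the adjoint orbit, span a space of half the dimension of that orbit \cite{Bolsinov}.

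\begin{theorem}\label{Thm: Iwasawa}
The algebra $\mathbb{R}[\fp]^{\fk}$ is completely integrable on every $Q$-stable subvariety of $\fq^*\cong\fp$.
\end{theorem}

\begin{proof}
By Theorem \ref{Thm: reduction}, it suffices to prove complete integrability on $T^*Q=Q\times\fp$. Define $\Phi(b,x)=\Ad_b(x)\in\fg$. The relations \eqref{Eq: AKS} hold for the splitting $\fg=\fq\oplus\fk$, with $L(x)=x$ and $\varepsilon=0$. The proof of Proposition \ref{Prop: Poisson} therefore shows that $\Phi$ is anti-Poisson.

The complexification of $\fa$ lies in a Cartan subalgebra, so $\mathbb{R}[\fa]$ is finite over the restrictions of the invariants of $\fg$. We may thus choose $x\in\fa$ at which no restricted root vanishes and the differentials of these restrictions span $\fa^*$. Then $\dim([\fg,x])=2\dim(\fn)$. Since $[\fk,x]\subseteq\fp$, the image $[\fq,x]+\fp$ of the differential of $\Phi$ at $(1,x)$ contains $[\fg,x]\oplus\fa$.

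Choose $a$ as in the second fact above. The condition on $a$ is Zariski open, so we may take $a$ to be real. The differentials of the shifts have rank $\dim(\fn)$ on $[\fg,x]$, while those of the invariants vanish on $[\fg,x]$ and have rank $\dim(\fa)$ on $\fa$. The pullbacks of the shifts along $\Phi$ therefore generate an involutive field of transcendence degree at least $\dim(Q)$, which is complete.

Restriction embeds $\mathbb{R}[\fp]^{\fk}$ in $\mathbb{R}[\fa]$. Its elements are thus algebraic over the field generated by the functions $f\vert_{\fp}=f\circ\Phi$, with $f$ invariant. The algebraic closure of our complete subfield in $\mathbb{R}(T^*Q)$ is then a complete subfield containing $\mathbb{R}[\fp]^{\fk}$.
\end{proof}

\end{document}
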